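\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hs}{\mathcal{H}^1}
\newcommand{\Bm}{\mathcal{B}_{\mathbf m}}
\newcommand{\Cm}{\mathcal{C}_{\mathbf m}}
\newcommand{\ov}{\overline}
\newcommand{\pV}{\mathrm{V}}
\newcommand{\pF}{\mathrm{F}}
\newcommand{\pS}{\mathrm{S}}
\newcommand{\fF}{\varphi_{\mathrm F}}
\newcommand{\fS}{\varphi_{\mathrm S}}
\newcommand{\fFS}{\varphi_{\mathrm{FS}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\res}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex
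\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short existence proof for a two-phase problem]{A short proof of
existence for a two-phase free boundary problem with coherent and incoherent
interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Llerena and Piovano proved the existence of minimizers for a planar model of an
elastic film and a substrate that may adhere, delaminate and crack, under a
bound on the number of boundary components. A short proof of their theorem is
given, under the same hypotheses. The boundaries are parametrized by Lipschitz
curves. This yields compactness, and it shows that small discs around almost
every point of a limit boundary are cut in two by the approximating boundaries.
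Calibrating the two halves separately gives the lower semicontinuity of all
eight terms of the surface energy by one integration by parts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equilibrium shapes of two elastic materials in contact,
a \emph{film} and a \emph{substrate}, surrounded by vapor. The mismatch between
their lattices creates stress, which can be released, at the price of surface
energy, by moving the boundaries, opening cracks, or detaching one material from
the other. The interface between the materials thus has a \emph{coherent} part,
where they are bonded, and an \emph{incoherent} part, where they are not.
Llerena and Piovano \cite{LP} introduced a planar variational model for this
situation and proved that it has minimizers. Our purpose is to give a simpler
proof of that theorem.

When all interfaces are coherent, the surface energy is that of a partition into
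three sets of finite perimeter. Ambrosio and Braides \cite{AB} showed that its
lower semicontinuity is then governed by the triangle inequalities among the
surface tensions. Cracks are invisible to the perimeter. In the plane they can
be handled by bounding their number of components and using Go\l\k{a}b's
theorem, whose anisotropic version is due to Giacomini \cite{G}. A crack or a
filament has two sides, and it is natural to count its length twice; see Cerf
\cite{Ce}. Kholmatov and Piovano \cite{KP} proved existence for an energy of
this type when the shape of the substrate is fixed. In \cite{LP} the substrate
is free as well. The later extension to multilayers \cite{LP2} takes the
semicontinuity theorem of \cite{LP} as the base of an induction, and we know of
no other proof of it.

A configuration in \cite{LP} is a triple $(A,S,u)$, where $A$ is the region
occupied by both materials, $S$ is the substrate, and $u$ is the displacement.
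The substrate is a subgraph from which cracks have been removed, and $\partial
S$ and $\partial A$ have at most $m_0$ and $m_1$ components. The energy is the
sum of a linearly elastic term and an anisotropic surface term, which takes
eight different forms on $\partial A\cup\partial S$. The main result of
\cite{LP}, restated here as Theorem \ref{thm:existence}, says that the minimum
is attained when the areas of $A$ and $S$ are prescribed or penalized.

Most of the original proof deals with the lower semicontinuity of the surface
energy. It distinguishes twelve blow-ups. Six of them need their own lemma,
proved by reducing the coherent interface to finitely many components and then
modifying islands, voids and grains by induction \cite[Lemmas 5.5 and
5.7--5.12]{LP}, and four more rest on lemmas from \cite{KP}. We keep the direct
method and the blow-up technique of Fonseca and M\"uller \cite{FM}, but we need
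only one blow-up and never modify the approximating sets. There are three
ingredients.

First, at every point the surface tension equals the cost of passing from the
phase on one side to the phase on the other \emph{through an intermediate phase}
(Lemma \ref{lem:max}). This puts the eight terms in a single form.

Second, the boundaries along a minimizing sequence are images of uniformly
converging Lipschitz curves. At almost every point of a limit boundary some
limit curve has nonzero velocity. The approximating curves then run across a
small disc around that point and cut it in two, with no gaps to be filled. The
parametrization is a classical theorem of Wa\.zewski. Alberti and Ottolini
\cite{AO} have used a refined form of it to prove Go\l\k{a}b's theorem.

Third, on each side of the cut we assign a constant vector to each phase, the
zero vector going to the intermediate one. The divergence of the resulting field
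is bounded by the surface energy, and its flux is the desired lower bound. Such
families of vectors are the \emph{paired calibrations} of Lawlor and Morgan
\cite{LM}. Switching between two of them across a cut is in the spirit of
Brakke's calibrations on covering spaces \cite{Br}.

We also dispense with the cutting of necks used in \cite{KP,LP} to make the
displacements converge, since weak convergence of the strains is enough. No
result of \cite{KP,LP} is used, nor any semicontinuity theorem for lengths or
partitions.

Section \ref{sec:notation} fixes the notation and lists the textbook facts that
we need. Section \ref{sec:model} describes the model and states the results.
Compactness, lower semicontinuity and existence are proved in Sections
\ref{sec:compactness}, \ref{sec:lsc} and \ref{sec:existence}.

\section{Notation}\label{sec:notation}

\subsection*{Topology}
The interior $\Int E$, the closure $\ov E$ and the boundary $\partial E$ are
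taken in $\R^2$. We write $\chi_E$ for the characteristic function and $B_r(x)$
for an open disc, with $B_r:=B_r(0)$. A \emph{curve} is a Lipschitz map
$\gamma:[0,1]\to\R^2$, not necessarily injective, and $[\gamma]$ is its image.
We use one fact of plane topology \cite{Mae}.
\begin{itemize}
\item[(T)] In a closed square, every continuous path joining the two vertical
sides meets every continuous path joining the two horizontal sides.
\end{itemize}

\subsection*{Geometric measure theory}
We denote by $|E|$ the area of $E$, by $E^{(\alpha)}$ its set of points of
density $\alpha$, and by $\partial^*E$ its reduced boundary. A Borel set
$\Sigma$ is called \emph{rectifiable} if $\Hs(\Sigma)<\infty$ and countably many
curves cover $\Hs$-almost all of it. For sets of finite length this is
equivalent to $\Hs(\Sigma\cap B_r(x))/2r\to1$ for $\Hs$-a.e.\ $x\in\Sigma$
\cite[Theorem 2.63]{AFP}. Let $\Sigma$ be a rectifiable subset of a bounded open
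set $G$, and let $\nu$ be a Borel choice of its approximate unit normal.
\begin{itemize}
\item[(G1)] If $\gamma$ is a curve, then $\Hs$-a.e.\ $x\in\Sigma\cap[\gamma]$
equals $\gamma(t)$ for some $t\in(0,1)$ at which $\gamma'(t)$ exists, is
nonzero, and is orthogonal to $\nu(x)$. This follows from the area formula and
the locality of tangent lines \cite[Chapters 8 and 10]{M}.
\item[(G2)] If $\mu$ is a finite Radon measure on $G$, then by Besicovitch's
derivation theorem \cite[Theorem 2.22]{AFP}
\[
\mu(G)\ge\int_\Sigma\liminf_{r\to0}\frac{\mu(B_r(x))}{2r}\,d\Hs(x).
\]
\item[(G3)] Suppose that $\Sigma$ is closed in $G$ and that
$w:G\setminus\Sigma\to\R^N$ is locally constant with finitely many values. Then
$w\in BV(G;\R^N)$. For $\Hs$-a.e.\ $x\in\Sigma$ there are two values $w^\pm(x)$
of $w$, its \emph{traces}, such that $w(x+r\,\cdot)\to w^\pm(x)$ in
$L^1(\{y\in B_1:\pm y\cdot\nu(x)>0\})$ as $r\to0$. Moreover
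$Dw=(w^+-w^-)\otimes\nu\,\Hs\res\Sigma$ \cite[Proposition 4.4 and Theorem
3.77]{AFP}.
\item[(G4)] If $E$ is bounded and $\Hs(\partial E)<\infty$, then $E$ has finite
perimeter, and $\partial^*E$ and $E^{(1/2)}$ differ by an $\Hs$-null set
\cite[Proposition 3.62 and Theorem 3.61]{AFP}.
\end{itemize}

\subsection*{Linear elasticity}
We set $e(u):=(\nabla u+\nabla u^T)/2$. A \emph{rigid displacement} is an affine
map $\rho$ with $e(\rho)=0$. We need Korn's inequality only on discs
\cite[Section 6.15]{Ci}.
\begin{itemize}
\item[(K)] For every disc $B$ there is $C_B$ such that each $u\in H^1(B;\R^2)$
satisfies $\|u-\rho\|_{H^1(B)}\le C_B\|e(u)\|_{L^2(B)}$ for some rigid
displacement $\rho$.
\end{itemize}

\section{Mathematical setting and main results}\label{sec:model}

\subsection{The two-phase model}
We recall the model of \cite{LP}. Let $\Om:=(-l,l)\times(-L,L)$ with $l,L>0$. An
\emph{admissible height} is an upper semicontinuous function $h:[-l,l]\to[0,L]$
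with finite pointwise variation $\Var h$. Its subgraph is
$S_h:=\{x:|x_1|<l,\ x_2\le h(x_1)\}$. An \emph{admissible substrate} is a set
\[
S_{h,K}:=(S_h\setminus K)\cap\Om,
\]
where $h$ is an admissible height and the \emph{crack}
$K\subset\ov\Om\cap\ov{\Int S_h}$ is closed and rectifiable. Since $K$ is
closed, nowhere dense and contained in $\ov{\Int S_h}$, we have
\begin{equation}\label{eq:ShK}
\ov{S_{h,K}}=\ov{S_h\cap\Om},\qquad
\Int S_{h,K}=\Int(S_h\cap\Om)\setminus K.
\end{equation}

\begin{remark}
The definition in \cite{LP} is printed with $K\subset\Om$, but it is used there
with cracks that reach $\partial\Om$. Indeed, the limit substrate $S$ in
\cite[Lemma 3.9]{LP} is given the crack $\partial S\cap\ov{\Int S_h}$, which
always meets $\partial\Om$. We follow this usage. Cracks compactly contained in
$\Om$ do not form a closed class, since a crack can grow up to the wall, and we
make no claim about that class.
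\end{remark}

\begin{definition}
Let $\mathbf m=(m_0,m_1)$ be a pair of positive integers. The family $\Bm$
consists of the pairs $(A,S)$ such that $A$ is measurable with rectifiable
boundary, $S$ is an admissible substrate,
\begin{equation}\label{eq:incl}
S\subset\ov A\subset\ov\Om,\qquad \partial A\cap\Int S=\emptyset,
\end{equation}
and $\partial S$ and $\partial A$ have at most $m_0$ and $m_1$ connected
components, respectively. The family $\Cm$ consists of the triples $(A,S,u)$
with $(A,S)\in\Bm$ and $u\in H^1_{\rm loc}(\Int A;\R^2)$.
\end{definition}

The data are a map $u_0\in H^1(\Om;\R^2)$ describing the mismatch, an elasticity
tensor $\mathbb C$, and the tensions $\fF,\fS,\fFS:\ov\Om\times\R^2\to[0,\infty]$
of the film--vapor, substrate--vapor and film--substrate interfaces. Set
\[
\varphi:=\min\{\fS,\fF+\fFS\},\qquad
\varphi':=\min\{\fF,\fS\}=\min\{\fF,\varphi\}.
\]
The hypotheses of \cite{LP}, assumed throughout, are the following.
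\begin{itemize}
\item[(H1)] The functions $\fF,\fFS,\varphi,\varphi'$ are Finsler norms, that
is, they are continuous and are norms in the second variable. There are
$0<c_1\le c_2$ such that $\fF(x,n)$, $\fFS(x,n)$ and $\varphi(x,n)$, hence also
$\varphi'(x,n)$, lie between $c_1|n|$ and $c_2|n|$.
\item[(H2)] $\varphi\ge|\fFS-\fF|$.
\item[(H3)] $\mathbb C\in L^\infty(\Om)$, and there is $c_3>0$ such that
$\mathbb C(x)M:M\ge2c_3|M|^2$ for all symmetric matrices $M$.
\end{itemize}

The energy is $\mathcal F(A,S,u):=\mathcal S(A,S)+\mathcal W(A,S,u)$. Its
elastic part is
\begin{equation}\label{eq:W}
\mathcal W(A,S,u):=\int_\Om\mathbb CM:M\,dx,\qquad
M:=\chi_{\Int A}\bigl(e(u)-\chi_{\Om\setminus S}\,e(u_0)\bigr),
\end{equation}
and we call $M$ the \emph{elastic strain} of $(A,S,u)$. The surface part is
\[
\mathcal S(A,S):=\int_\Sigma\psi\,d\Hs,\qquad
\Sigma:=\Om\cap(\partial A\cup\partial S).
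\]
Here $\Sigma$ is rectifiable, with unit normal $\nu$, and
\begin{equation}\label{eq:psi}
\psi:=\begin{cases}
\fF&\text{on }\partial^*A\setminus\partial^*S,\\
\varphi&\text{on }\partial^*A\cap\partial^*S,\\
\fFS&\text{on }(\partial^*S\setminus\partial A)\cap A^{(1)},\\
\fF+\varphi&\text{on }\partial^*S\cap\partial A\cap A^{(1)},\\
2\fF&\text{on }\partial A\cap A^{(1)}\cap S^{(0)},\\
2\varphi'&\text{on }\partial A\cap A^{(0)},\\
2\fFS&\text{on }(\partial S\setminus\partial A)\cap(S^{(0)}\cup S^{(1)})
\cap A^{(1)},\\
2\varphi&\text{on }\partial S\cap\partial A\cap S^{(1)}.
\end{cases}
\end{equation}
All tensions are evaluated at $(x,\nu(x))$. By (H1) the sign of $\nu$ does not
matter.

It is convenient to express $\psi$ through the phases on the two sides of
$\Sigma$. We label vapor, film and substrate by $\pV:=0$, $\pF:=1$, $\pS:=2$. By
\eqref{eq:incl} we have $\Int S\subset\Int A$, so the phase at a point of
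$\Om\setminus\Sigma$ is given by the locally constant function
\[
z:=\chi_A+\chi_S .
\]
By (G3) it has traces $z^\pm$ at $\Hs$-a.e.\ point of $\Sigma$.

\begin{lemma}\label{lem:table}
At $\Hs$-a.e.\ point of $\Sigma$ the value of $\psi$ is given by the following
table, where a dash marks a case that does not occur. In particular
$\psi\ge c_1$.
\[
\begin{array}{c|cccccc}
\text{traces, in either order}&\pV,\pF&\pV,\pS&\pV,\pV&\pF,\pS&\pF,\pF&\pS,\pS\\
\hline
\text{on }\partial A&\fF&\varphi&2\varphi'&\fF+\varphi&2\fF&2\varphi\\
\text{on }\partial S\setminus\partial A&-&-&-&\fFS&2\fFS&2\fFS
\end{array}
\]
\end{lemma}

\begin{proof}
Where the traces exist, the density of $A$ is half the number of traces
different from $\pV$, and the density of $S$ is half the number of traces equal
to $\pS$. By \eqref{eq:incl} we have $\partial S\setminus\partial A\subset\Int
A$, which explains the dashes, and $\partial A\cap S^{(1)}\subset\partial S$. In
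view of (G4), the table is now a transcription of \eqref{eq:psi}.
\end{proof}

For a sequence of configurations we write $\Sigma_k,\nu_k,\psi_k,z_k,M_k$ for
the corresponding objects.

\begin{definition}\label{def:conv}
We say that $(A_k,S_k)\to(A,S)$ in $\Bm$ if the following hold both for
$(E_k,E)=(A_k,A)$ and for $(E_k,E)=(S_k,S)$:
\begin{itemize}
\item[(a)] for some $m$ there are curves $\gamma_k^i$ and $\gamma^i$,
$1\le i\le m$, such that $\gamma_k^i\to\gamma^i$ uniformly,
$\partial E_k=\bigcup_i[\gamma^i_k]$, and
$\Om\cap\partial E=\Om\cap\bigcup_i[\gamma^i]$;
\item[(b)] $\chi_{E_k}\to\chi_E$ a.e.\ in $\Om$.
\end{itemize}
We say that $(A_k,S_k,u_k)\to(A,S,u)$ in $\Cm$ if, in addition,
$M_k\rightharpoonup M$ weakly in $L^2(\Om)$.
\end{definition}

\subsection{Main results}
The following is \cite[Theorem 3.10]{LP}. We also allow the value $|\Om|$ for
the areas.

\begin{theorem}[Existence]\label{thm:existence}
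Assume {\rm(H1)--(H3)} and let $|\Om|/2\le v_0\le v_1\le|\Om|$. For every
$\mathbf m$, the energy $\mathcal F$ attains its minimum on
\[
\{(A,S,u)\in\Cm:\ |S|=v_0,\ |A|=v_1\}.
\]
Moreover, for all $\lambda_0,\lambda_1>0$ the energy
\[
\mathcal F^\lambda(A,S,u):=\mathcal F(A,S,u)
+\lambda_0\bigl||S|-v_0\bigr|+\lambda_1\bigl||A|-v_1\bigr|
\]
attains its minimum on $\Cm$.
\end{theorem}

It follows from the next two theorems.

\begin{theorem}[Compactness]\label{thm:compactness}
Every sequence in $\Cm$ on which $\mathcal F$ is bounded has a subsequence that
converges in $\Cm$.
\end{theorem}

\begin{theorem}[Lower semicontinuity]\label{thm:lsc}
If $(A_k,S_k,u_k)\to(A,S,u)$ in $\Cm$, then
\[
\mathcal F(A,S,u)\le\liminf_{k\to\infty}\mathcal F(A_k,S_k,u_k).
\]
\end{theorem}

\section{Compactness}\label{sec:compactness}

We start with Wa\.zewski's theorem; see \cite[Theorem 4.4]{AO} for a sharp form.
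For completeness we include the usual spanning-tree proof, as found in
\cite{DS}.

\begin{lemma}\label{lem:param}
A nonempty compact connected set $X\subset\R^2$ with $\ell:=\Hs(X)<\infty$ is
the image of an $8\ell$-Lipschitz curve.
\end{lemma}

\begin{proof}
We may assume that $X$ is not a point. For $0<\delta<\diam X$, let $N\subset X$
be a maximal set with mutual distances at least $\delta$. For $p\in N$ the
$1$-Lipschitz function $|\cdot-p|$ maps $X\cap B_{\delta/2}(p)$ onto
$[0,\delta/2)$. These discs are disjoint, so $\#N\le2\ell/\delta$. The discs
$B_\delta(p)$ cover the connected set $X$, so joining the points of $N$ at
distance less than $2\delta$ gives a connected graph. A walk around a spanning
tree is a polygonal path of length at most $4\delta\,\#N\le8\ell$, within
Hausdorff distance $\delta$ of $X$. Parametrize it on $[0,1]$ with constant
speed, let $\delta\to0$, and apply the Arzel\`a--Ascoli theorem.
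\end{proof}

\begin{lemma}\label{lem:selection}
Let $E_k\subset\ov\Om$ be nonempty sets whose boundaries have at most $m$
components and uniformly bounded length. Along a subsequence there are curves
$\gamma^i_k$ and $\gamma^i$, $1\le i\le m$, with $\gamma^i_k\to\gamma^i$
uniformly and $\partial E_k=\bigcup_i[\gamma_k^i]$, and there is an open set
$U\subset\Om$ disjoint from $Z:=\bigcup_i[\gamma^i]$, such that:
\begin{itemize}
\item[(i)] $\chi_{E_k}\to\chi_U$ locally uniformly in $\R^2\setminus Z$; in
particular each closed disc in $U$ lies in $\Int E_k$ for large $k$;
\item[(ii)] $T:=U\cup Z$ is compact and is the Kuratowski limit of $\ov{E_k}$:
each point of $T$ is a limit of points $x_k\in\ov{E_k}$, and each point outside
$T$ has a neighborhood that misses $\ov{E_k}$ for large $k$.
\end{itemize}
The set $Z$ is compact and rectifiable, and has at most $m$ components.
\end{lemma}

\begin{proof}
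The curves come from Lemma \ref{lem:param} and the Arzel\`a--Ascoli theorem; we
repeat a component if there are fewer than $m$. A closed disc that misses $Z$
also misses $\partial E_k$ for large $k$, and then $\chi_{E_k}$ is constant on
it. Pass to a subsequence along which $\chi_{E_k}$ converges at all rational
points. Then it converges locally uniformly in $\R^2\setminus Z$ to a locally
constant function with values in $\{0,1\}$. Let $U$ be the set where the limit
is $1$. This gives (i). The complement of $T$ is the open set where the limit is
$0$, and the points of $Z$ are limits of points of $\partial E_k$. This gives
(ii). The last assertion holds for any union of $m$ curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
Let $(A_k,S_k,u_k)$ have bounded energy. By Lemma \ref{lem:table},
\[
\Hs(\partial A_k\cup\partial S_k)\le c_1^{-1}\mathcal S(A_k,S_k)+\Hs(\partial\Om).
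\]
We apply Lemma \ref{lem:selection} to $A_k$ and to $S_k$, and obtain sets
$U_A,Z_A,T_A$ and $U_S,Z_S,T_S$.

\emph{Step 1: the composite.}
Let $A:=U_A\cup(Z_A\setminus\ov{U_A})$. Then $\ov A=T_A$, and $\Int A=U_A$
because $Z_A$ has empty interior. Hence $\partial A=Z_A$.

\emph{Step 2: the substrate.}
By \eqref{eq:ShK}, each $\ov{S_k}$ contains $[-l,l]\times[-L,0]$ and, with each
of its points, the vertical segment from that point to the bottom of $\Om$. Both
properties pass to the limit. Thus $T_S=\{x\in\ov\Om:x_2\le h(x_1)\}$ for some
$h:[-l,l]\to[0,L]$, which is upper semicontinuous since $T_S$ is compact. If
$s<t$ and $y$ lies strictly between $h(s)$ and $h(t)$, then the segment
$[s,t]\times\{y\}$ meets $\partial T_S\subset Z_S$. Projecting on the vertical
axis we get
\[
|h(s)-h(t)|\le\Hs\bigl(Z_S\cap([s,t]\times\R)\bigr),
\]
and so $\Var h\le2\Hs(Z_S)<\infty$.

As in \cite{LP}, take $K:=Z_S\cap\ov{\Int S_h}$ and $S:=S_{h,K}$. This is an
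admissible substrate, and \eqref{eq:ShK} gives
\[
\ov S=\ov{T_S\cap\Om},\qquad \Int S=U_S,\qquad \partial S=Z_S\cap\ov S .
\]
The set $Z_S\setminus\partial S=T_S\setminus\ov S$ consists of at most two
half-open segments on the vertical sides of $\Om$, and the closure of each meets
$\partial S$ exactly at its lower endpoint. In particular
$\Om\cap\partial S=\Om\cap Z_S$. Collapsing these segments to their lower
endpoints maps $Z_S$ continuously onto $\partial S$, so $\partial S$ has at most
$m_0$ components.

From $\ov{S_k}\subset\ov{A_k}\subset\ov\Om$ we get
$S\subset T_S\subset T_A=\ov A\subset\ov\Om$. A closed disc in $\Int S=U_S$ lies
in $\Int S_k$ for large $k$. It then misses $\partial A_k$, so its center is not
in $Z_A=\partial A$. This proves \eqref{eq:incl}. Therefore $(A,S)\in\Bm$, and
$(A_k,S_k)\to(A,S)$ in $\Bm$ because $|Z_A|=|Z_S|=0$.

\emph{Step 3: the displacement.}
By (H3) we may assume that $M_k$ converges weakly in $L^2(\Om)$ to some $M$.
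Since $|A_k\setminus\Int A|\to0$, we have $M=0$ a.e.\ outside $\Int A$. Let $D$
be a component of $\Int A$. For every disc $B\Subset D$ we have $B\Subset\Int
A_k$ for large $k$, and
\[
e(u_k)=M_k+\chi_{\Om\setminus S_k}e(u_0)\rightharpoonup
M+\chi_{\Om\setminus S}\,e(u_0)\quad\text{in }L^2(B).
\]
We now use a standard chain argument. By (K) there are rigid displacements
$\rho_k^B$ such that $u_k-\rho_k^B$ is bounded in $H^1(B)$. If two such discs
$B,B'$ overlap, then $\rho^B_k-\rho_k^{B'}$ is bounded in $L^2(B\cap B')$, hence
in the finite-dimensional space of rigid displacements. As $D$ is connected, the
same holds for any two discs. Fixing one disc $B'$, we conclude that
$u_k-\rho_k^{B'}$ is bounded in $H^1(B)$, for large $k$, for every $B\Subset D$.
A diagonal subsequence converges weakly on these discs to some
$u\in H^1_{\rm loc}(D;\R^2)$, and $e(u)=M+\chi_{\Om\setminus S}\,e(u_0)$ in $D$.
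Doing this on each component defines $u\in H^1_{\rm loc}(\Int A;\R^2)$ such that
$M$ is the elastic strain of $(A,S,u)$.
\end{proof}

\section{Lower semicontinuity}\label{sec:lsc}

A \emph{phase metric} is a family $d=(d_{ij})$ of seminorms on $\R^2$, indexed
by $i,j\in\{\pV,\pF,\pS\}$, such that
\[
d_{ii}=0,\qquad d_{ij}=d_{ji}\le d_{ic}+d_{cj}\qquad\text{for all phases }i,j,c.
\]
We use two phase metrics, both depending continuously on $x\in\ov\Om$:
\begin{align*}
\sigma_{\pV\pF}&:=\fF,&\sigma_{\pV\pS}&:=\varphi,&\sigma_{\pF\pS}&:=\fFS,\\
\sigma'_{\pV\pF}&:=\varphi',&\sigma'_{\pV\pS}&:=\varphi',&\sigma'_{\pF\pS}&:=0.
\end{align*}
The triangle inequalities for $\sigma$ are (H2) and $\varphi\le\fF+\fFS$. Note
that $\sigma'\le\sigma$.

\begin{lemma}\label{lem:max}
Let $(A,S)\in\Bm$. At $\Hs$-a.e.\ $x\in\Sigma$, with $a:=z^+(x)$, $b:=z^-(x)$
and all tensions evaluated at $(x,\nu(x))$,
\begin{equation}\label{eq:max}
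\psi=\begin{cases}
\max\{\sigma_{a\pV}+\sigma_{\pV b},\ \sigma'_{a\pF}+\sigma'_{\pF b}\}
&\text{if }x\in\partial A,\\
\max\{\sigma_{a\pF}+\sigma_{\pF b},\ \sigma_{a\pS}+\sigma_{\pS b}\}
&\text{if }x\in\partial S\setminus\partial A.
\end{cases}
\end{equation}
In particular $\psi\ge\sigma_{ab}\ge\sigma'_{ab}$.
\end{lemma}

\begin{proof}
We compare with Lemma \ref{lem:table}. On $\partial A$ the two sums are, column
by column,
\[
(\fF,\varphi'),\quad(\varphi,\varphi'),\quad(0,2\varphi'),\quad
(\fF+\varphi,0),\quad(2\fF,0),\quad(2\varphi,0),
\]
and $\varphi'=\min\{\fF,\varphi\}$. On $\partial S\setminus\partial A$ they are
$(\fFS,\fFS)$, $(0,2\fFS)$ and $(2\fFS,0)$. The last assertion follows from the
triangle inequality.
\end{proof}

The next lemma provides the calibrations. Here it matters that there are only
three phases.

\begin{lemma}\label{lem:cal}
Let $d$ be a phase metric, let $a,c$ be phases, and let $n_0\in\R^2$. There are
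vectors $\xi_\pV,\xi_\pF,\xi_\pS\in\R^2$ such that
\[
\xi_c=0,\qquad \xi_a\cdot n_0=d_{ac}(n_0),\qquad
|(\xi_i-\xi_j)\cdot n|\le d_{ij}(n)\quad\text{for all }i,j\text{ and }n\in\R^2.
\]
\end{lemma}

\begin{proof}
If $a=c$, take all vectors zero. Otherwise let $b$ be the third phase. Each
$d_{ij}$ is the support function of the symmetric compact convex set
$W_{ij}:=\{p:p\cdot n\le d_{ij}(n)\text{ for all }n\}$. Set $\xi_c:=0$ and
choose $\xi_a\in W_{ac}$ with $\xi_a\cdot n_0=d_{ac}(n_0)$. Support functions
add under sums of sets, so the triangle inequality says that
$W_{ac}\subset W_{ab}+W_{bc}$. Hence there is $\xi_b\in W_{bc}$ with
$\xi_a-\xi_b\in W_{ab}$.
\end{proof}

\begin{theorem}\label{thm:lscS}
If $(A_k,S_k)\to(A,S)$ in $\Bm$, then
$\mathcal S(A,S)\le\liminf_k\mathcal S(A_k,S_k)$.
\end{theorem}

\begin{proof}
We may assume that the lower limit is a finite limit and that the measures
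$\mu_k:=\psi_k\,\Hs\res\Sigma_k$ converge weakly* in $\Om$ to a measure $\mu$.
Then $\mu(\Om)\le\lim_k\mathcal S(A_k,S_k)$. By (G2) it suffices to prove that
\begin{equation}\label{eq:density}
\liminf_{r\to0}\frac{\mu(B_r(x))}{2r}\ge\psi(x)
\qquad\text{for $\Hs$-a.e.\ }x\in\Sigma.
\end{equation}

Fix $x\in\Sigma$ at which the traces $a:=z^+(x)$ and $b:=z^-(x)$ exist and
\eqref{eq:max} holds. Put $E_k:=A_k$ if $x\in\partial A$, and $E_k:=S_k$
otherwise. By Definition \ref{def:conv}(a) and (G1), after discarding an
$\Hs$-null set of points $x$, there are curves $\gamma_k$ in $\partial E_k$
converging uniformly to a curve $\gamma$ that passes through $x$, at an interior
time, with nonzero velocity orthogonal to $\nu(x)$. We choose orthonormal
coordinates $y=(y_1,y_2)$, and make the same affine change of parameter in
$\gamma$ and all $\gamma_k$, so that
\[
x=0,\qquad\nu(x)=\ee_2,\qquad\gamma(t)=t\ee_1+o(t)\quad\text{as }t\to0.
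\]

\emph{Step 1: two calibrations.}
Choose a sum that realizes the maximum in \eqref{eq:max} at $x$. Let $c$ be its
intermediate phase, and let $d$ be its metric frozen at $x$, so that $d$ is
$\sigma(x,\cdot)$ or $\sigma'(x,\cdot)$. Then
$\psi(x)=d_{ac}(\ee_2)+d_{cb}(\ee_2)$. Lemma \ref{lem:cal}, applied to
$(a,c,\ee_2)$ and to $(b,c,-\ee_2)$, gives vectors $\xi_i$ and $\eta_i$ with
\begin{equation}\label{eq:flux}
(\xi_a-\eta_b)\cdot\ee_2=\psi(x).
\end{equation}
For all $i,j$ and $n$ they satisfy
\begin{equation}\label{eq:jumps}
\begin{gathered}
|(\xi_i-\xi_j)\cdot n|\le d_{ij}(n),\qquad
|(\eta_i-\eta_j)\cdot n|\le d_{ij}(n),\\
|(\xi_i-\eta_j)\cdot n|\le d_{ic}(n)+d_{cj}(n),
\end{gathered}
\end{equation}
where the second line follows from the first because $\xi_c=\eta_c=0$.

Fix $\ep\in(0,1)$. In what follows $r$ is small depending on $\ep$, with
$\ov{B_r}\subset\Om$, and $k$ is large depending on $r$. If $x\notin\partial A$,
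then $B_r$ misses $\partial A_k$, by Definition \ref{def:conv}(a). So in either
case $\psi_k$ is given on $B_r\cap\partial E_k$ by the same line of
\eqref{eq:max} as $\psi(x)$. By continuity, freezing a tension at $x$ changes
its values on unit vectors by at most $\ep c_1/2$ in $B_r$. Since
$\psi_k\ge c_1$, Lemma \ref{lem:max} for $(A_k,S_k)$ gives, $\Hs$-a.e.,
\begin{equation}\label{eq:cost}
\begin{aligned}
d_{z_k^+z_k^-}(\nu_k)&\le(1+\ep)\psi_k&&\text{on }B_r\cap\Sigma_k,\\
d_{z_k^+c}(\nu_k)+d_{cz_k^-}(\nu_k)&\le(1+\ep)\psi_k
&&\text{on }B_r\cap\partial E_k.
\end{aligned}
\end{equation}

\emph{Step 2: the cut.}
For small $r$ we have $|\gamma(t)-t\ee_1|<\ep r$ on $[-2r,2r]$, and for large
$k$ the same holds for $\gamma_k$. Thus
$\Gamma_k:=\gamma_k([-2r,2r])\subset\partial E_k$ lies in the strip
$\{|y_2|<\ep r\}$ and contains a path in the square $[-r,r]^2$ joining its
vertical sides. It follows that the caps
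\[
B^\pm:=B_r\cap\{\pm y_2>\ep r\}
\]
lie in different components of $B_r\setminus\Gamma_k$. Indeed, a path between
them in this open set, prolonged by two vertical segments, would contradict (T).
Let $P_k$ be the component containing $B^+$. Then $P_k\cap B^-=\emptyset$, and
$\chi_{P_k}$ is locally constant in $B_r\setminus\partial E_k$.

\emph{Step 3: integration by parts.}
Define on $B_r\setminus\Sigma_k$ the locally constant field
\[
X_k(y):=\begin{cases}\xi_{z_k(y)}&\text{if }y\in P_k,\\
\eta_{z_k(y)}&\text{if }y\notin P_k.\end{cases}
\]
By (G3), $\dv X_k=(X_k^+-X_k^-)\cdot\nu_k\,\Hs\res\Sigma_k$ in $B_r$, and the
traces of $X_k$ are determined by those of $z_k$ and $\chi_{P_k}$. Where the two
traces of $\chi_{P_k}$ agree, we use the first lines of \eqref{eq:jumps} and
\eqref{eq:cost}. Where they differ, the point lies on $\partial E_k$ and we use
the second lines. In both cases $|(X_k^+-X_k^-)\cdot\nu_k|\le(1+\ep)\psi_k$.
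Therefore, for $\zeta\in C_c^1(B_1;[0,1])$ and $\zeta_r:=\zeta(\cdot/r)$,
\begin{equation}\label{eq:parts}
-\int_{B_r}X_k\cdot\nabla\zeta_r\,dy\le(1+\ep)\int\zeta_r\,d\mu_k .
\end{equation}

\emph{Step 4: passage to the limit.}
Let $X(y):=\xi_{z(y)}$ for $y_2>0$ and $X(y):=\eta_{z(y)}$ for $y_2<0$. Since
$z_k\to z$ a.e., we have $X_k\to X$ a.e.\ in $B^+\cup B^-$. The rest of $B_r$
has area at most $4\ep r^2$. Letting $k\to\infty$ in \eqref{eq:parts} and
dividing by $r$, we obtain
\[
-\int_{B_1}X(ry)\cdot\nabla\zeta(y)\,dy\le(1+\ep)\frac{\mu(B_r)}{r}+C\ep,
\]
where $C:=8\|\nabla\zeta\|_\infty\max_i\max\{|\xi_i|,|\eta_i|\}$ does not depend
on $r$ or $\ep$. By the definition of the traces, as $r\to0$ the field
$X(r\,\cdot)$ converges in $L^1$ to $\xi_a$ on the upper half of $B_1$ and to
$\eta_b$ on the lower half. The divergence theorem on the two half-discs and
\eqref{eq:flux} give
\[
\psi(x)\int_{-1}^1\zeta(t,0)\,dt
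\le(1+\ep)\liminf_{r\to0}\frac{\mu(B_r)}{r}+C\ep .
\]
We let $\ep\to0$, and then choose $\zeta$ so that the integral on the left
approaches $2$. This proves \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
By (H3), $M\mapsto\int_\Om\mathbb CM:M\,dx$ is a continuous nonnegative
quadratic form on symmetric $L^2$ fields. It is therefore convex and weakly
lower semicontinuous. We conclude by \eqref{eq:W} and Theorem \ref{thm:lscS}.
\end{proof}

\begin{remark}
In \cite{LP}, convergence of pairs means that the boundaries have bounded length
and the signed distance functions converge locally uniformly. Then
$\partial E_k\to\partial E$ in the Hausdorff distance, and $\chi_{E_k}\to\chi_E$
outside $\partial E$, for $E=A,S$. By Lemma \ref{lem:selection}, every
subsequence has a further subsequence converging to the same limit in the sense
of Definition \ref{def:conv}. So Theorem \ref{thm:lscS} also implies the
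semicontinuity result \cite[Theorem 5.13]{LP}.
\end{remark}

\section{Existence}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Define $0\le t_0\le t_1\le L$ by $2l(L+t_i)=v_i$. The rectangles
$S=\Om\cap\{x_2\le t_0\}$ and $A=\Om\cap\{x_2\le t_1\}$ form a pair in $\Bm$:
take $h\equiv t_0$, and for $K$ the bottom side of $\Om$. They have the
prescribed areas and, with $u=0$, finite energy. Hence both infima are finite.

Take a minimizing sequence for either problem. As
$0\le\mathcal F\le\mathcal F^\lambda$, the energy $\mathcal F$ is bounded along
it. By Theorem \ref{thm:compactness} a subsequence converges in $\Cm$ to some
$(A,S,u)$. By Definition \ref{def:conv}(b) we have $|A_k|\to|A|$ and
$|S_k|\to|S|$, so the area constraints, or the penalty terms, pass to the limit.
By Theorem \ref{thm:lsc}, $(A,S,u)$ is a minimizer.
\end{proof}

\begin{thebibliography}{99}

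\bibitem{AO} G.~Alberti and M.~Ottolini, \emph{On the structure of continua with
finite length and Go\l\k{a}b's semicontinuity theorem}, Nonlinear Anal.
\textbf{153} (2017), 35--55.

\bibitem{AB} L.~Ambrosio and A.~Braides, \emph{Functionals defined on partitions
in sets of finite perimeter I, II}, J. Math. Pures Appl. \textbf{69} (1990),
285--305 and 307--333.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded
Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Br} K.~Brakke, \emph{Soap films and covering spaces}, J. Geom. Anal.
\textbf{5} (1995), 445--514.

\bibitem{Ce} R.~Cerf, \emph{The Hausdorff lower semicontinuous envelope of the
length in the plane}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002),
33--71.

\bibitem{Ci} P.~G. Ciarlet, \emph{Linear and Nonlinear Functional Analysis with
Applications}, SIAM, 2013.

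\bibitem{DS} G.~David and S.~Semmes, \emph{Analysis of and on Uniformly
Rectifiable Sets}, American Mathematical Society, 1993.

\bibitem{FM} I.~Fonseca and S.~M\"uller, \emph{Quasi-convex integrands and lower
semicontinuity in $L^1$}, SIAM J. Math. Anal. \textbf{23} (1992), 1081--1098.

\bibitem{G} A.~Giacomini, \emph{A generalization of Go\l\k{a}b's theorem and
applications to fracture mechanics}, Math. Models Methods Appl. Sci. \textbf{12}
(2002), 1245--1267.

\bibitem{KP} Sh.~Kholmatov and P.~Piovano, \emph{A unified model for
stress-driven rearrangement instabilities}, Arch. Ration. Mech. Anal.
\textbf{238} (2020), 415--488.

\bibitem{LM} G.~Lawlor and F.~Morgan, \emph{Paired calibrations applied to soap
films, immiscible fluids, and surfaces or networks minimizing other norms},
Pacific J. Math. \textbf{166} (1994), 55--83.

\bibitem{LP} R.~Llerena and P.~Piovano, \emph{Existence of minimizers for a
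two-phase free boundary problem with coherent and incoherent interfaces},
arXiv:2310.14051 (2023).

\bibitem{LP2} R.~Llerena and P.~Piovano, \emph{Variational modeling of
multilayer films with coherent and incoherent interlayer interfaces}, Contin.
Mech. Thermodyn. \textbf{37} (2025), article 32; preprint version
arXiv:2401.14866.

\bibitem{Mae} R.~Maehara, \emph{The Jordan curve theorem via the Brouwer fixed
point theorem}, Amer. Math. Monthly \textbf{91} (1984), 641--643.

\bibitem{M} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational
Problems}, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
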